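\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}
\newcommand{\mca}[1]{\mathcal{#1}}
\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\Mb}{\overline{M}}
\newcommand{\thick}{\mathrm{thick}}

\title{Stability conditions and generation by spherical objects on K3 surfaces with Picard number one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
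\maketitle

\begin{abstract}
We show that, on a projective K3 surface $X$ with Picard number $1$, any three spherical objects with linearly independent Mukai vectors classically generate the derived category. This numerical criterion for generation characterizes Picard number $1$ among all projective K3 surfaces. We obtain it from a classification of the thick subcategories generated by spherical objects.
\end{abstract}

\section{Introduction and statement of results}

Let $X$ be a complex projective K3 surface, $D(X)$ its bounded derived category and $\mca N(X)$ its numerical Grothendieck group. In \cite{Bri2}, Bridgeland constructed a component $\Stab^\dagger(X)$ of the space of stability conditions, and showed that its shape is governed by spherical objects. When the Picard number is $1$ this picture is well understood. Kawatani \cite{Kaw} used the stability of spherical and semi-rigid sheaves to recover $X$ from the geometric chamber. Bayer and Bridgeland \cite{BB} proved that $\Stab^\dagger(X)$ is contractible and determined the autoequivalence group. Nordskova and Van den Bergh \cite{NV} proved that the spherical twists generate a free group, and classified the spherical objects.

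The topic of this article is the \emph{category} generated by a set of spherical objects. A full triangulated subcategory is \emph{thick} if it is closed under direct summands. We write $\thick(E_1,E_2,\dots)$ for the smallest thick subcategory containing the objects $E_i$, and we say that they \emph{generate} it. We consider the following problem.

\begin{center}
\parbox{0.88\textwidth}{\textit{Problem.} Suppose that the Mukai vectors of a set of spherical objects span $\mca N(X)\otimes\bb Q$. Does the set generate $D(X)$?}
\end{center}

Standard examples of generators come from positivity, such as the three powers $\mca O_X,L,L^{2}$ of a very ample line bundle \cite{Orl}. A numerical hypothesis alone is usually too weak. On a curve of genus at least $2$, even an object with zero orthogonal need not generate (an example of de Jong, see \cite{Pir}), and there are many proper thick subcategories, described by Elagin and Lunts \cite{EL}. Moreover a spherical object can be a complex of arbitrary length. Our first theorem answers the problem for every $X$.

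\begin{thm}[= Theorem \ref{crit}]\label{thm1}
For a projective K3 surface $X$ the following are equivalent.

$(1)$ The Picard number of $X$ is $1$.

$(2)$ Every set of spherical objects whose Mukai vectors span $\mca N(X)\otimes\bb Q$ generates $D(X)$.
\end{thm}

Thus for Picard number $1$ the non-vanishing of a $3\times3$ determinant implies generation. One cannot drop the assumption that the objects are spherical (Example \ref{nonsph}). The implication $(1)\Rightarrow(2)$ follows from the next classification.

\begin{thm}[= Theorem \ref{class}]\label{thm2}
Let $X$ be a projective K3 surface with Picard number $1$. A nonzero thick subcategory generated by spherical objects is one of the following.

$(1)$ $\thick(S)$ for a spherical object $S$.

$(2)$ $\thick(P,Q)$, where $P$ and $Q$ are non-isomorphic spherical objects which are $\sigma$-stable of the same phase for some $\sigma\in\Stab^\dagger(X)$. In particular $\Hom^i(P,Q)=0$ for $i\neq1$.

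$(3)$ $D(X)$.
\end{thm}

We do not classify thick subcategories with arbitrary generators. For higher Picard number we only show that the numerical criterion fails.

There are three keys to the proof. The first is a splitting lemma, valid on any K3 surface. It says that a spherical object $A$ belongs to $\thick(S,E)$ as soon as some composition
\[
T_A^{-1}(S)\to A[i]\to E[j]
\]
is nonzero, where $T_A$ is the spherical twist. The second is a non-vanishing theorem for such compositions (Theorem \ref{comp}). Spherical objects appear as the cone points of a singular hyperbolic surface $\Mb$ made from $\Stab^\dagger(X)$. These points are cyclically ordered, and there is a nonzero composition through every positively ordered triple. Together the two keys show that the spherical objects of a thick subcategory span a hyperbolic orbifold with convex boundary, unless they lie over a single geodesic. The third key is a simple closed curve around three cone points of this orbifold. It yields a product of three twists whose powers move every object by unbounded shifts, and this forces generation.

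The last implication is an argument of Seidel \cite{Sei}. The hyperbolic metric on the space of stability conditions appears in \cite{Kaw2} and \cite{BB}. Completions of branched covers were studied by Allcock \cite{All}, and Fan, Lee and Li \cite{FLL} use the completion of the stability space in their approach to contractibility for arbitrary Picard number.

The article is organized as follows. Section 2 recalls the results of \cite{Bri2} and \cite{BB} and introduces $\Mb$. In Section 3 we prove the splitting lemma, and in Section 4 the non-vanishing theorem. In Section 5 we prove Theorem \ref{thm2}. In Section 6 we deduce Theorem \ref{thm1} and two further applications.

\section{Stability conditions and spherical objects}

We put $\Hom^i(E,F)=\Hom(E,F[i])$ and $\Hom^*=\bigoplus_i\Hom^i$. Elements of $\Hom^*$ are assumed to be homogeneous. Serre duality gives traces $\tr\colon\Hom^2(E,E)\to\bb C$, which we extend by zero to the other degrees. They satisfy $\tr(gf)=\pm\tr(fg)$, and the pairing $\tr(gf)$ between $\Hom^i(E,F)$ and $\Hom^{2-i}(F,E)$ is perfect.

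An object $A$ is \emph{spherical} if $\Hom^*(A,A)=\bb C\oplus\bb C[-2]$. The twist $T_A$ is an autoequivalence \cite{ST}, and there are distinguished triangles
\begin{equation}\label{twist}
\Hom^*(A,E)\otimes A\to E\to T_AE,\qquad
T_A^{-1}E\to E\to\Hom^*(E,A)^\vee\otimes A .
\end{equation}

In the rest of this section, and in Sections 4 and 5, we assume that $\NS(X)=\bb ZL$ with $L$ ample and $L^2=2d$.

\subsection{The hyperbolic plane}

It is convenient to use the negative $(\,,\,)=-\langle\,,\,\rangle$ of the Mukai pairing, so that $\chi(E,F)=(v(E),v(F))$. We write $(r,k,s)$ for $r\oplus kL\oplus s$. Then
\[
\bigl((r,k,s),(r',k',s')\bigr)=rs'+r's-2dkk'.
\]
This form has signature $(1,2)$ and determinant $2d$. The set
\[
\bb H=\{x=(r,k,s)\in\mca N(X)\otimes\bb R\mid (x,x)=2,\ r>0\}
\]
is a hyperbolic plane, with $(x,y)=2\cosh\mathrm{dist}(x,y)$. We call the points of $\Delta=\bb H\cap\mca N(X)$ \emph{roots}. By integrality, distinct roots satisfy $(\delta,\delta')\geq3$. The half-turn about a root $\delta$ is
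\[
\rho_\delta(x)=(x,\delta)\delta-x,
\]
and it preserves $\Delta$. If $A$ is spherical and $v(A)=\pm\delta$, then $T_A$ acts on $\mca N(X)$ as $-\rho_\delta$.

We refer to \cite{Bri} for stability conditions $\sigma=(Z,\mca P)$. We write $\phi_\sigma^\pm(E)$ for the largest and smallest phases of the Harder--Narasimhan factors of $E$. Let $\Sigma\subset\Stab^\dagger(X)$ be the set of $\sigma$ such that $Z=\langle e_1+\sqrt{-1}e_2,-\rangle$ with $e_1,e_2$ orthonormal for the Mukai pairing. The group $\bb R$ acts on $\Sigma$ by rotating the phases, and we put
\[
M=\Sigma/\bb R=\Stab^\dagger(X)/\widetilde{GL}{}^+(2,\bb R).
\]
The kernel of $Z$ is spanned by a point of $\bb H\setminus\Delta$. This defines a map $p\colon M\to\bb H\setminus\Delta$. Let $\Aut^0$ be the group of autoequivalences acting trivially on cohomology. For each root $\delta$, let $A_\delta$ be the unique $\mu$-stable vector bundle with Mukai vector $\delta$ (see \cite[\S3.4]{NV}).

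\begin{thm}\label{known}
$(1)$ {\rm(\cite[Theorem 1.1]{Bri2}, \cite{BB})} The map $p$ is a universal covering. Every autoequivalence preserves $\Stab^\dagger(X)$, and $\Aut^0$ acts transitively on the fibres of $p$.

$(2)$ {\rm(\cite[Remark 6.10]{BB}, \cite[Theorem 3.25]{NV})} Up to shift, every spherical object is of the form $\Phi(A_\delta)$ with $\Phi\in\Aut^0$ and $\delta\in\Delta$.
\end{thm}

We pull the hyperbolic metric back to $M$. Autoequivalences act by isometries.

\begin{lem}\label{heart}
Every geodesic segment in $M$ lifts to a path in $\Sigma$ along which $\im Z$ is constant. Along such a path the categories $\mca P((0,1])$ and $\mca P(1)$ are constant.
\end{lem}

\begin{proof}
For the first assertion, take for $e_2$ a unit vector orthogonal to the plane spanned by the image of the segment.

The second assertion is standard. Let $\mca P$ and $\mca P'$ be slicings on the path at distance less than $1/4$, and let $E\in\mca P((0,1])$. The part $E^+$ of $E$ with $\mca P'$-phases $>1$ is an extension of $E$ and an object with $\mca P'$-phases $\leq0$. Hence $E^+\in\mca P((3/4,1])$ and $\im Z(E^+)\geq0$. Since $E^+\in\mca P'((1,5/4])$, we get $E^+=0$. Dually, the part with $\mca P'$-phases $\leq0$ lies in $\mca P((0,1/4])\cap\mca P'((-1/4,0])$, so it vanishes. Thus the hearts agree. Finally $\mca P(1)$ consists of the objects of the heart with $\im Z=0$.
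\end{proof}

\subsection{The completion of $M$}

Let $\Mb$ be the metric completion of $M$, and extend $p$ to $\Mb\to\bb H$. We call the added points \emph{vertices}. They lie over the roots, and a small ball around a vertex is a hyperbolic cone of infinite angle. The space $\Mb$ is complete, simply connected and locally CAT$(-1)$, hence it is CAT$(-1)$ (\cite[Chapters II.4 and II.5]{BH}, \cite{All}). In particular any two points are joined by a unique geodesic, which depends continuously on them.

The directions at a vertex $A$ form a real line. We orient it clockwise with respect to the coordinate $x+\sqrt{-1}y$ of the usual stability conditions $\sigma_{(xL,yL)}$ of \cite{Bri2}. For a point $z\neq A$, let $\theta_A(z)\in\bb R$ be the direction of the geodesic from $A$ to $z$. This is a continuous function, defined up to an additive constant. A broken geodesic through $A$ is a geodesic near $A$ exactly when its two directions at $A$ differ by at least $\pi$. Two distinct vertices are \emph{adjacent} if the geodesic between them contains no other vertex.

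\begin{prop}\label{vertex}
$(1)$ For a vertex over $\delta$ there is a spherical object of class $\pm\delta$, unique up to shift, which is stable at all points of $M$ near the vertex. This assignment commutes with autoequivalences, and every spherical object arises in this way.

We use the same letter for a vertex and its object.

$(2)$ The twist $T_A$ fixes the vertex $A$, and $\theta_A(T_A^{-1}z)=\theta_A(z)+\pi$.

$(3)$ If $P$ and $Q$ are adjacent, then suitable shifts of them are non-isomorphic stable objects of the same phase for some $\sigma$. In particular $\Hom^*(P,Q)$ is concentrated in one degree and has dimension $(p(P),p(Q))$.
\end{prop}

\begin{proof}
(1) Let $\delta=(r,k,s)$. It corresponds to $(x,y)=(k/r,1/(r\sqrt d))$. On the vertical ray above this point the stability conditions $\sigma_{(xL,yL)}$ are defined, and $A_\delta[1]$ is a simple object of their heart \cite[Theorem 0.2]{Huy}. The ray ends at a vertex $a$.

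Near $a$ we have $|Z(\delta)|<|Z(w)|$ for every class $w\neq0,\pm\delta$ with $\langle w,w\rangle\geq-2$. Hence an object of class $\pm\delta$ cannot be strictly semistable there. So the locus where $A_\delta$ is stable is open and closed in a small punctured ball around $a$, and it is the whole punctured ball. Two stable objects of class $\delta$ and of the same phase have $\chi=2$, so they are isomorphic. The rest follows from Theorem \ref{known}.

(2) By Theorem \ref{known} (1) it suffices to treat the vertex $a$, with object $A=A_\delta$. Near $a$, the geometric chamber is the sector of angle $2\pi$ bounded by two lifts of the vertical segment below $\delta$. By \cite[Theorem 12.1]{Bri2}, the left one is the wall of type $(A^+)$, the right one is the wall of type $(A^-)$, and $T_A^{-2}$ carries the former to the latter. Thus $T_A^{-2}$ fixes $a$ and increases directions by $2\pi$. It fixes no other vertex, because it would then fix a geodesic, and it acts freely on $M$. Since $T_A^{-1}$ commutes with $T_A^{-2}$, it fixes $a$. It preserves the orientation, so it increases directions by $\pi$.

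(3) Apply Lemma \ref{heart} to the open segment from $P$ to $Q$. Then $\im Z(P)=\im Z(Q)=0$. Each object is stable near its own end of the segment. So suitable shifts of both are simple in the constant category $\mca P(1)$. They are not isomorphic since $p(P)\neq p(Q)$. By Serre duality only $\Hom^1$ between them can be nonzero.
\end{proof}

\section{A splitting lemma}

In this section $X$ is an arbitrary projective K3 surface.

\begin{lem}\label{split}
Let $A$ be a spherical object and let $S,E\in D(X)$. If the composition map
\[
\Hom^*(A,E)\otimes\Hom^*(T_A^{-1}S,A)\to\Hom^*(T_A^{-1}S,E)
\]
is nonzero, then $A\in\thick(S,E)$.
\end{lem}

\begin{proof}
Put $K=T_A^{-1}S$. After shifting $A$ and $E$, we have $x\colon K\to A[1]$ and $\beta\colon A\to E$ with $\beta x\neq0$. We omit shifts of morphisms from the notation.

We may assume that no shift of $A$ is a direct summand of $S$. Let $\eta$ span $\Hom^2(A,A)$. Then $\eta\alpha=0$ for all $\alpha\in\Hom^*(S,A)$. Otherwise there is $\gamma\in\Hom^*(A,S)$ with $\tr(\eta\alpha\gamma)\neq0$, and $\alpha\gamma$ is a nonzero scalar.

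Put $P=\Hom^*(S,A)^\vee\otimes A$ and consider the triangle
\[
P[-1]\xrightarrow{\ \iota\ }K\to S\xrightarrow{\ u\ }P .
\]
We have $\Hom^*(P,A)=\Hom^*(S,A)\otimes(\bb C\,\mathrm{id}\oplus\bb C\eta)$. Composition with $u$ is the identity on the first summand and is zero on the second. Hence composition with $\iota$ is injective on $\Hom^*(K,A)$, and its image is the second summand. So $x\iota=\eta q$ for some $q\colon P\to A$.

Put $\alpha=qu$, and complete $\alpha$ and $\beta$ to triangles
\[
A[-1]\xrightarrow{\ \iota'\ }F\to S\xrightarrow{\ \alpha\ }A,\qquad
A\xrightarrow{\ \beta\ }E\to Q\xrightarrow{\ \partial\ }A[1].
\]
There is a morphism $j\colon K\to F$ with $j\iota=\iota'q$. The octahedral axiom gives a triangle
\[
F[1]\to\Cone(\beta\alpha)\to Q\xrightarrow{\ \pm\iota'\partial\ }F[2].
\]

We claim that $\iota'\partial=0$. If not, there is $g\colon F\to Q$ with $\tr(\iota'\partial g)\neq0$. Then $\partial g\iota'=\lambda\eta$ with $\lambda\neq0$. It follows that $\partial gj\iota=\lambda\eta q=\lambda x\iota$, and so $\partial gj=\lambda x$. Since $\beta\partial=0$, this contradicts $\beta x\neq0$.

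Thus $Q$ is a direct summand of $\Cone(\beta\alpha)\in\thick(S,E)$. Hence $A\in\thick(S,E)$.
\end{proof}

\section{Compositions of morphisms between spherical objects}

To apply Lemma \ref{split} we need nonzero compositions between spherical objects which are far apart in $\Mb$. We first find them inside the cells of a tessellation, and then pass from cell to cell.

\subsection{The Delaunay tessellation}

The set $\Delta$ is discrete and is invariant under a lattice in the isometry group of $\bb H$. By \cite{DeB}, its Delaunay tessellation is a locally finite decomposition of $\bb H$ into convex polygons, which we call \emph{cells}, with vertex set $\Delta$. Each cell is the convex hull of the roots on the boundary of a disc or a horodisc containing no root in its interior. In the first case the cell is compact. In the second case we call it \emph{horocyclic}, and its vertices form a bi-infinite sequence on the horocycle. In both cases there is a vector $w$ with
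\[
(w,\delta)\geq1\quad\text{for all }\delta\in\Delta,
\]
and with equality exactly at the vertices of the cell. We have $(w,w)>0$ for a compact cell and $(w,w)=0$ for a horocyclic one.

\begin{ex}\label{deg2}
Let $d=1$. The roots are the positive definite forms $rX^2+2kXY+sY^2$ of determinant $1$, and $SL(2,\bb Z)$ acts on them. The inequality $r\geq1$ defines a horocyclic cell with vertices $(1,k,1+k^2)$. The three positive integers $r$, $s$, $r+s-2k$ have an even sum, so $r+s-k\geq2$. This defines a triangular cell with vertices $(1,0,1)$, $(1,1,2)$, $(2,1,1)$. The two cells share an edge, and the stabilizer of each is transitive on its edges. So their translates are all the cells. In particular, any two vertices of a compact cell have pairing $3$.
\end{ex}

\begin{lem}\label{empty}
Let $P,Q,R\in\Delta$ be distinct vertices of a cell. If the cell is horocyclic, assume that $R$ is not between $P$ and $Q$ on the horocycle. Put $Q'=\rho_R(Q)$. Then the closed triangle $PRQ'$ contains no root other than its vertices.
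\end{lem}

\begin{proof}
Put $a=(P,R)-2$, $b=(Q,R)-2$ and $c=(P,Q)-2$. Then $(Q',R)=b+2$ and
\[
n:=(P,Q')-2=ab+2a+2b-c .
\]
The form $-\frac12(\,,\,)$ is positive semi-definite on $w^\perp$, and $\sqrt a,\sqrt b,\sqrt c$ are the lengths of $P-R$, $Q-R$, $P-Q$. For a horocyclic cell the form has rank one, so $\sqrt c=|\sqrt a-\sqrt b|$ and $c\leq a+b$. For a compact cell $\sqrt c<\sqrt a+\sqrt b$, so $c<2a+2b$.

Suppose that $O=xP+yR+zQ'$ is another root, with $x,y,z\geq0$. Put $t=x+y+z$, $\alpha=ax$ and $\beta=bz$. We have
\begin{equation}\label{e1}
2=x(O,P)+y(O,R)+z(O,Q')\geq3t,
\end{equation}
so $t<1$. The inequalities $(w,\rho_RO)\geq1$, $(w,O)\geq1$ and $(O,R)\geq3$ read
\[
\alpha\geq1-t,\qquad\beta\geq1-t,\qquad\alpha+\beta=(O,R)-2t\geq3-2t .
\]
Expanding $(\alpha-1+t)(\beta-1+t)\geq0$, we obtain
\begin{equation}\label{e2}
\alpha\beta\geq(1-t)\bigl((O,R)-1-t\bigr)\geq(1-t)(2-t).
\end{equation}
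Finally $(O,O)=2$ reads
\begin{equation}\label{e3}
1=t^2+(\alpha+\beta)y+nxz .
\end{equation}

\noindent\textit{Case I. When $c\leq a+b$.}

Then $nxz\geq\alpha\beta+\alpha z+\beta x$. By (\ref{e2}) and (\ref{e3}),
\[
1\geq t^2+(1-t)t+(1-t)(2-t)=1+(1-t)^2 .
\]
This is a contradiction.
\medskip

\noindent\textit{Case II. When $c>a+b$.}

Then the cell is compact, and $d\neq1$ by Example \ref{deg2}. Since $x,z>0$ and $n>ab$, we have $nxz>\alpha\beta$. If $(O,R)\geq4$, then (\ref{e2}) and (\ref{e3}) give
\[
1>t^2+(1-t)(3-t)=1+2(1-t)^2,
\]
which is absurd. So $(O,R)=3$, and the same formulas give $(2t-1)(1-t)>(3-2t)y$. In particular $2t-1>y$. If both $(O,P)$ and $(O,Q')$ were at least $4$, then (\ref{e1}) would give $2t-1\leq y/2$. Hence one of them is $3$.

As $x,z>0$, we have found three linearly independent roots with mutual pairings $3$, $3$ and some integer $e$. Their Gram determinant is $2(e-2)(7-e)$. It is also $2di^2$, where $i$ is the index of the sublattice they span. Hence $di^2$ is $4$ or $6$. Since $d\neq1$, the integer $d$ is even. But then $r$ and $s$ are odd for every root $(r,k,s)$, so all pairings between roots are even. This contradicts $(O,R)=3$.
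\end{proof}

\subsection{The cyclic order}

We lift the tessellation to $\Mb$. From now on cells and edges mean lifted ones. Each cell maps isometrically to $\bb H$, and its vertices are pairwise adjacent. An open edge is a properly embedded line in the plane $M$, so the dual graph is a tree. The union of the cells in a finite subtree is therefore a disc with all its vertices on the boundary, once we add an ideal point to each horocyclic cell. This gives a cyclic order on the set of all vertices, which is preserved by spherical twists.

We choose the sense of the cyclic order so that
\begin{equation}\label{order}
\theta_A(S)<\theta_A(E)\ \Longrightarrow\ (S,A,E)\text{ is positive}.
\end{equation}
This is possible for the following reason. If $\theta_A(S)\neq\theta_A(E)$, the geodesics from $A$ to $S$ and to $E$ lie in one of our discs and meet only at $A$. So their order at $A$ determines the order of their ends on the boundary.

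Let $F$ be a cell and $E$ a vertex. The \emph{position} of $E$ on $F$ is $E$ itself if $E\in F$, and otherwise it is the edge of $F$ which separates $E$ from the interior of $F$.

\begin{lem}\label{centre}
For any three distinct vertices there is a cell on which their positions are distinct. The positions have the same cyclic order as the vertices.
\end{lem}

\begin{proof}
Take a finite subtree whose cells contain the three vertices. If two of them have the same position on a cell of the subtree, this position is an edge, and we draw an arrow across it, out of the cell. The arrow stays in the subtree. No edge carries arrows in both directions, since there are only three vertices. So some cell has no outgoing arrow. The second assertion is clear from the definition of the order.
\end{proof}

\subsection{Non-vanishing}

\begin{lem}\label{step}
Let $(P,Q,R)$ be a positive triple of vertices of a cell. If the cell is horocyclic, assume that $R$ is not between $P$ and $Q$. Then for every nonzero $f\in\Hom^*(P,Q)$ there are $g\in\Hom^*(Q,R)$ and $h\in\Hom^*(R,P)$ with $\tr(hgf)\neq0$. In particular $gf\neq0$ and $fh\neq0$.
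\end{lem}

\begin{proof}
Put $Q'=T_R^{-1}Q$. Then $\theta_R(Q)<\theta_R(P)<\theta_R(Q)+\pi=\theta_R(Q')$. By Lemma \ref{empty}, the triangle with vertices $p(P),p(R),p(Q')$ lifts to $\Mb$ with vertices $P,R,Q'$. So $P$ and $Q'$ are adjacent.

Let $l$, $m$, $n$ be the dimensions of $\Hom^*(P,Q)$, $\Hom^*(Q,R)$, $\Hom^*(P,R)$. By Proposition \ref{vertex} (3),
\[
\dim\Hom^*(P,Q')=\bigl(p(P),\,m\,p(R)-p(Q)\bigr)=mn-l .
\]
By (\ref{twist}), the same dimension is the sum of the dimensions of the kernel and the cokernel of
\[
\Hom^*(P,Q)\to\Hom^*(Q,R)^\vee\otimes\Hom^*(P,R),\qquad f\mapsto(g\mapsto gf).
\]
Hence this map is injective. So $gf\neq0$ for some $g$, and Serre duality gives $h$.
\end{proof}

Number the vertices $A_i$ of a cell $F$ in positive order. By a \emph{closed chain} on $F$ we mean graded morphisms
\[
A_i\to A_{i+1}\to\cdots\to A_j\to A_i
\]
whose composition has nonzero trace. If $F$ is compact, we require the chain to go once around $F$.

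\begin{lem}\label{chain}
Any nonzero $f\in\Hom^*(A_0,A_1)$ occurs in a closed chain on $F$. If $F$ is horocyclic, the chain can be chosen with arbitrary $i\leq0$ and $j\geq1$.
\end{lem}

\begin{proof}
By Lemma \ref{step}, a nonzero composition $A_i\to\cdots\to A_j$ can be prolonged to a nonzero composition ending at $A_{j+1}$, or to one starting at $A_{i-1}$, as long as the new vertex has not been used. We close the chain by Serre duality.
\end{proof}

\begin{prop}\label{factor}
Let $P$ and $Q$ be the ends of an edge, and let $E$ be a vertex such that $(P,E,Q)$ is positive. Then $\Hom^*(P,Q)$ is spanned by morphisms which factor through shifts of $E$.
\end{prop}

\begin{proof}
Let $F$ be the cell along the edge on the side of $E$. We use induction on the distance in the dual tree from $F$ to the cells containing $E$. By Serre duality it suffices to find, for each nonzero $f\in\Hom^*(Q,P)$, graded morphisms $P\to E\to Q$ whose composition with $f$ has nonzero trace.

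The vertex $P$ follows $Q$ on $F$. Take a closed chain on $F$ which contains $f$ and passes through the position of $E$. If $E\in F$, we are done. Otherwise the position is another edge $A_kA_{k+1}$, and $(A_k,E,A_{k+1})$ is positive. By induction, the morphism $A_k\to A_{k+1}$ of the chain is a sum of morphisms through shifts of $E$. For one of the summands the trace is still nonzero.
\end{proof}

\begin{thm}\label{comp}
If $(S,A,E)$ is a positive triple of vertices, then the composition map
\[
\Hom^*(A,E)\otimes\Hom^*(S,A)\to\Hom^*(S,E)
\]
is nonzero.
\end{thm}

\begin{proof}
Take a cell as in Lemma \ref{centre}, and a closed chain on it through the three positions. Whenever a position is an edge, Proposition \ref{factor} allows us to replace the morphism along it by one which factors through the corresponding object, keeping the trace nonzero. We obtain a cyclic composition with nonzero trace which passes through $S$, $A$ and $E$ in this order. Its part $S\to A\to E$ is nonzero.
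\end{proof}

\section{Thick subcategories generated by spherical objects}

Throughout this section $\mca C\subset D(X)$ is a thick subcategory, and $V$ is the set of vertices whose objects lie in $\mca C$. Let $G$ be the group of is autoequivalences generated by the $T_B$ with $B\in V$. By (\ref{twist}), it preserves $\mca C$ and $V$.

\begin{prop}\label{closure}
Let $S,E\in V$, and let $A$ be a vertex not in $V$. Then $(T_A^{-1}S,A,E)$ is not a positive triple. In particular $|\theta_A(E)-\theta_A(S)|\leq\pi$.
\end{prop}

\begin{proof}
The first assertion follows from Theorem \ref{comp} and Lemma \ref{split}. By (\ref{order}) it gives $\theta_A(E)\leq\theta_A(S)+\pi$, and we may exchange $S$ and $E$.
\end{proof}

So a geodesic between points of $V$ has angle exactly $\pi$ at every vertex outside $V$.

\begin{dfn}
We say that $V$ is \emph{straight} if $\theta_B(E)-\theta_B(S)\in\pi\bb Z$ for all $B\in V$ and all $S,E\in V\setminus\{B\}$.
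\end{dfn}

\subsection{The straight case}

\begin{prop}\label{straight}
Assume that $V$ is straight and has at least two elements. Then there are adjacent vertices $P,Q\in V$ such that all objects of $V$ lie in $\thick(P,Q)$.
\end{prop}

\begin{proof}
Let $S=A_0,A_1,\dots,A_k=E$ be the vertices of a geodesic with $S,E\in V$ and $A_i\notin V$ for $0<i<k$. We claim that $k=1$. Suppose that $k\geq2$, and write
\[
\theta_{A_i}(A_{i+1})-\theta_{A_i}(A_{i-1})=\epsilon_i\pi,\qquad\epsilon_i=\pm1 .
\]

\noindent\textit{Step 1. All the signs $\epsilon_i$ are equal.}

Write $Y\prec_AY'$ if $(Y,A,Y')$ is positive. Suppose that the geodesics from $A$ to $Y_+$ and to $Y_-$ pass through a vertex $B$, with signed angles $+\pi$ and $-\pi$ respectively. Then (\ref{order}), applied at $B$, gives $Y_+\prec_AB\prec_AY_-$. So, for geodesics from $A$ with the same first segment and with all angles $\pm\pi$, the order $\prec_A$ is the lexicographic order on the words of signs, where
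\[
+\ \prec\ (\text{end of the word})\ \prec\ -.
\]

Suppose that a maximal run of $a$ plus signs, ending at $\epsilon_i$, is followed by a maximal run of $b\geq1$ minus signs. The geodesics from $A_i$ to $E$ and to $T_{A_i}^{-1}S$ have the same first segment. Their words begin with exactly $b$ and exactly $a-1$ minus signs, because reversing a geodesic changes its signs. By Proposition \ref{closure} we have $E\preceq_{A_i}T_{A_i}^{-1}S$, so $b\leq a-1$.

Similarly, the words of the geodesics from $A_{i+1}$ to $E$ and to $T_{A_{i+1}}S$ begin with exactly $b-1$ and exactly $a$ minus signs. Proposition \ref{closure}, with $S$ and $E$ exchanged, gives $T_{A_{i+1}}S\preceq_{A_{i+1}}E$. So $a\leq b-1$, a contradiction. A change from minus to plus is excluded in the same way.
\medskip

\noindent\textit{Step 2. The case of equal signs.}

Reversing the geodesic if necessary, we may assume that all signs are positive. Then $A_{i+1}=T_{A_i}^{-1}A_{i-1}$ as vertices. By Proposition \ref{vertex} (3) we may take $A_0$ and $A_1$ to be simple objects of some $\mca P(1)$. Put $m=\dim\Ext^1(A_0,A_1)\geq3$. The extensions
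\[
0\to A_1^{\oplus b}\to Y\to A_0^{\oplus a}\to0
\]
form a full subcategory equivalent to the category of representations of the Kronecker quiver with $m$ arrows. Its indecomposable preprojective objects $Y_1=A_1,Y_2,Y_3,\dots$ all have $b>0$, and they fit into exact sequences
\[
0\to Y_1^{\oplus m}\to Y_2\to A_0\to0,\qquad
0\to Y_{i-1}\to\Hom(Y_{i-1},Y_i)^\vee\otimes Y_i\to Y_{i+1}\to0 .
\]
The first one is the universal extension. By (\ref{twist}), Proposition \ref{vertex} (3) and induction, $A_i$ is a shift of $Y_i$. Hence $A_0,Y_k\in\mca C$, and so $A_1\in\mca C$. This is a contradiction, and the claim is proved.
\medskip

Thus all vertices of a geodesic between points of $V$ belong to $V$. Choose adjacent $P,Q\in V$. Since $V$ is straight, on the geodesic from $P$ to any other point of $V$ the second vertex is $T_P^jQ$ for some $j$. Each later vertex is obtained from the two preceding ones in the same way. So all of them lie in $\thick(P,Q)$.
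\end{proof}

\subsection{A criterion for generation}

\begin{lem}\label{seidel}
Let $\Psi=T_{B_1}T_{B_2}T_{B_3}$ with $B_i\in V$. Assume that $\Psi$ acts on $\bb H$ as a hyperbolic or parabolic isometry, and that it preserves a nonempty open subset $U\subset M$ which is convex in $\Mb$. Then $\mca C=D(X)$.
\end{lem}

\begin{proof}
Let $u\in\mca N(X)\otimes\bb R$ be an isotropic vector representing a fixed point of $\Psi$ on $\partial\bb H$. Each twist acts as minus a half-turn, and the number of twists is odd. So $\Psi(u)=-\lambda u$ with $\lambda>0$.

Let $\widetilde U\subset\Sigma$ be the preimage of $U$. It is contractible. Since $\ker Z$ contains no nonzero isotropic vector, there is a continuous function $\psi$ on $\widetilde U$ with $Z_\sigma(u)\in\bb R_{>0}\exp(\sqrt{-1}\pi\psi(\sigma))$. Then
\[
\psi(\Psi\sigma)=\psi(\sigma)+m
\]
for an \emph{odd} integer $m$ independent of $\sigma$.

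We claim that for $\sigma,\tau\in\widetilde U$ and $0\neq E\in D(X)$,
\begin{equation}\label{bound}
\bigl|\bigl(\phi^\pm_\sigma(E)-\psi(\sigma)\bigr)-\bigl(\phi^\pm_\tau(E)-\psi(\tau)\bigr)\bigr|\leq2 .
\end{equation}
The left hand side does not change if we rotate $\sigma$ or $\tau$. So by Lemma \ref{heart} we may assume that they are joined in $\widetilde U$ by a path with constant $\im Z$ and constant heart. Then $\phi^\pm(E)$ changes by less than $1$. So does $\psi$, because $Z(u)$ moves on a horizontal line without passing through $0$. This proves (\ref{bound}).

Apply (\ref{bound}) to $\Psi^nE$ and $\tau=\Psi^n\sigma$. We obtain
\[
\bigl|\phi_\sigma^\pm(\Psi^nE)-\phi_\sigma^\pm(E)+nm\bigr|\leq2 .
\]
Since $m\neq0$, we have $\Hom(E,\Psi^nE)=0$ for $n\gg0$; for $m<0$ this uses Serre duality. On the other hand, (\ref{twist}) gives a morphism $E\to\Psi^nE$ whose cone lies in $\mca C$. As this morphism is zero, $E[1]$ is a direct summand of the cone. Hence $E\in\mca C$.
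\end{proof}

\subsection{The non-straight case}

Let $K\subset\Mb$ be the closed convex hull of $V$, and put $C=p(K)$. Let $W$ be the image of $G$ in the isometry group of $\bb H$, and let $N$ be the kernel of $G\to W$. Then $N$ acts on $M$ by deck transformations.

\begin{lem}\label{hull}
Assume that $V$ is not straight. Then $C$ is closed and convex, and $p$ induces an isometry $K/N\to C$. The roots in the interior $C^\circ$ are exactly the points of $p(V)$.
\end{lem}

\begin{proof}
\textit{Step 1. The shape of $K$ at a vertex $A\notin V$.}

The function $\theta_A$ is monotone on every geodesic not passing through $A$. Otherwise it takes uncountably many values twice without being constant in between. For all but countably many directions, the ray from $A$ meets no vertex and so does not branch. We would then have two different geodesics between two points of such a ray.

It follows that $\{A\}\cup\theta_A^{-1}(I)$ is closed and convex for every closed interval $I$. By Proposition \ref{closure}, $\theta_A(K\setminus\{A\})$ is contained in an interval of length $\pi$.
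\medskip

\noindent\textit{Step 2. $K$ contains a ball around every point of $V$.}

For $B\in V$, the set of directions of $K$ at $B$ is invariant under translation by $\pi$. If it contains two directions which are not congruent modulo $\pi$, then convexity and invariance under $T_B$ show that $K$ contains a ball around $B$. By assumption this holds for some $B\in V$.

Let $B'\in V$ be another point, and let $A$ be the vertex following $B$ on the geodesic from $B$ to $B'$. The directions of $K$ at $A$ contain an open interval around $\theta_A(B)$. If $A\neq B'$, they also contain $\theta_A(B')$, which differs from $\theta_A(B)$ by at least $\pi$. So $A\in V$ by Step 1. In either case $K$ contains a ball around $A$, and we conclude by induction along the geodesic.
\medskip

\noindent\textit{Step 3. Conclusion.}

The stabilizer in $N$ of $B\in V$ acts as the group generated by the rotation $T_B^2$ through $2\pi$. The stabilizer in $N$ of a vertex $A\in K\setminus V$ preserves a bounded set of directions, so it acts trivially. Hence, by Steps 1 and 2, each point of $K/N$ has a neighbourhood which maps isometrically onto a convex subset of $\bb H$.

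The space $K/N$ is a complete connected length space. A locally isometric embedding of such a space into a complete CAT$(0)$ space is an isometric embedding \cite[Proposition II.4.14]{BH}. This proves the first assertion. The second follows from Steps 1 and 2.
\end{proof}

\begin{prop}\label{nonstraight}
If $V$ is not straight, then $\mca C=D(X)$.
\end{prop}

\begin{proof}
\textit{Step 1. The orbifold $\bb H/W$.}

The group $W$ is generated by the half-turns about the points of $p(V)$. It preserves the isotropic lattice $\mca N(X)$, so it is discrete and $\bb H/W$ is not compact.

The fundamental group of a non-compact orientable $2$-orbifold is the free product of the fundamental group of the underlying surface and the cyclic groups of the cone points. For $\bb H/W$ it becomes trivial when we kill the half-turns about $p(V)$. Hence the underlying surface is a plane, the cone points are exactly the images of $p(V)$, and they all have order $2$.

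A geodesic between points of $V$ with no interior point in $V$ maps to a geodesic of $\bb H$, by Proposition \ref{closure}. Since $V$ is not straight, $p(V)$ is therefore not contained in a geodesic. So $W$ is not generated by two half-turns, and there are at least three cone points.
\medskip

\noindent\textit{Step 2. A curve around three cone points.}

Choose a closed disc in $\bb H/W$ containing exactly three cone points, all in its interior. Let $D$ be a component of its preimage in $\bb H$. The stabilizer $W_3$ of $D$ is a free product of three groups of order $2$. Let $C_3\subset C$ be the convex hull of the limit set of $W_3$. Then $C_3^\circ/W_3$ is an open disc with three cone points. Its end corresponds to an element $\gamma\in W_3$ which is hyperbolic or parabolic.

The map $C_3^\circ/W_3\to\bb H/W$ is injective. Indeed, for $g\notin W_3$ the set $gD$ is separated from $D$ by a boundary curve of $D$, which is invariant under a conjugate of $\gamma$. If $\gamma$ is hyperbolic, the limit set of $gW_3g^{-1}$ lies in the closed arc cut off by the corresponding boundary geodesic of $C_3$. So $gC_3^\circ\cap C_3^\circ=\emptyset$. If $\gamma$ is parabolic, the same limit set would be a single point, so there is no such $g$.

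In the hyperbolic case, let $U_0$ be the set of points of $C_3^\circ$ at distance less than $\varepsilon$ from the axis of $\gamma$. In the parabolic case, let $U_0$ be an open horodisc at the fixed point of $\gamma$. If $\varepsilon$, or the horodisc, is small enough, then $U_0\subset C_3^\circ$ is convex, is invariant under $\gamma$, and contains no root. An equidistant curve or a horocycle in $U_0$ projects to a simple closed curve $c$. It bounds a disc in $C^\circ/W$ with exactly three cone points.
\medskip

\noindent\textit{Step 3. The monodromy along $c$.}

By Lemma \ref{hull}, the map
\[
K\cap p^{-1}(C^\circ\setminus\Delta)\to(C^\circ\setminus\Delta)/W
\]
is a regular covering whose deck transformations are given by $G$. By Proposition \ref{vertex} (2), the monodromy of a small loop around a cone point is $T_B$ for some $B\in V$, and the sense of the loop is the same for all cone points. Now $c$, suitably oriented, is a product of three such loops. Hence its monodromy is $\Psi=T_{B_1}T_{B_2}T_{B_3}$ with $B_i\in V$.

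The lift $U\subset M$ of $U_0$ which contains the corresponding lift of $c$ is open, convex and invariant under $\Psi$. We conclude by Lemma \ref{seidel}.
\end{proof}

\begin{thm}[= Theorem \ref{thm2}]\label{class}
Let $X$ have Picard number $1$, and let $\mca C\neq0,D(X)$ be a thick subcategory generated by spherical objects. Then $\mca C=\thick(S)$ for a spherical object $S$, or $\mca C=\thick(P,Q)$ for non-isomorphic spherical objects $P,Q$ which are stable of the same phase for some $\sigma\in\Stab^\dagger(X)$.
\end{thm}

\begin{proof}
By Proposition \ref{vertex} (1), $\mca C$ is generated by the objects of $V$. By Proposition \ref{nonstraight}, $V$ is straight. Either $V$ has one element, or we apply Propositions \ref{straight} and \ref{vertex} (3).
\end{proof}

\section{Applications of Theorem \ref{thm2}}

We shall use the following standard fact \cite{Rin}. Let $E_1,\dots,E_n$ be objects of an abelian category with $\Hom(E_i,E_i)=\bb C$ and $\Hom(E_i,E_j)=0$ for $i\neq j$. Then their iterated extensions form a subcategory which is closed under kernels, cokernels and extensions. If the abelian category is the heart of a bounded t-structure, it follows that every cohomology object of an object of $\thick(E_1,\dots,E_n)$ is an iterated extension of the $E_i$.

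\begin{thm}[= Theorem \ref{thm1}]\label{crit}
A projective K3 surface $X$ has Picard number $1$ if and only if every set of spherical objects whose Mukai vectors span $\mca N(X)\otimes\bb Q$ generates $D(X)$.
\end{thm}

\begin{proof}
Assume that the Picard number is $1$. Each of the two proper subcategories in Theorem \ref{class} is generated by at most two stable objects of the same phase. By the fact above, its Mukai vectors span a subgroup of rank at most $2$. Since $\mca N(X)$ has rank $3$, the criterion holds.

Assume that the Picard number is $\rho\geq2$. Fix an ample class $H$ and a norm on $\NS(X)_{\bb R}$. There is $\varepsilon>0$ with $H\cdot D\geq\varepsilon\|D\|$ for every effective divisor $D$. Consider the tuples $(D_1,\dots,D_{\rho+2})$ of real classes with
\[
|H\cdot(D_i-D_j)|<\varepsilon\|D_i-D_j\|\qquad(i\neq j).
\]
They form an open cone, which is not empty since $H^\perp\neq0$. The determinant of the vectors $1\oplus D_i\oplus(D_i^2/2+1)$ is a nonzero homogeneous polynomial in the $D_i$. So the cone contains an integral tuple for which this determinant does not vanish.

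The line bundles $L_i=\mca O_X(D_i)$ are spherical, and their Mukai vectors span $\mca N(X)\otimes\bb Q$. We have $\Hom(L_i,L_j)=0$ for $i\neq j$. Hence all objects of $\thick(L_1,\dots,L_{\rho+2})$ have locally free cohomology sheaves, and this subcategory is not $D(X)$.
\end{proof}

\begin{ex}\label{nonsph}
Even for Picard number $1$, the criterion fails for objects which are not spherical. Let $Y\subset X$ be a smooth curve, $F$ a line bundle on $Y$ with $H^*(Y,F)=0$, and $x\in X\setminus Y$. The Mukai vectors of $\mca O_X$, $\mca O_x$ and $F$ are linearly independent. However $\thick(\mca O_X,\mca O_x,F)$ is the orthogonal direct sum of $\thick(\mca O_X,\mca O_x)$ and $\thick(F)$. It does not contain $\mca O_y$ for $y\in Y$, because $\mca O_y$ is indecomposable and is orthogonal to neither summand.
\end{ex}

By Theorem \ref{crit}, every independent triple of spherical objects generates $D(X)$. After twisting, two objects are enough.

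\begin{cor}\label{two}
Let $X$ have Picard number $1$, and let $S,A,E$ be spherical objects with linearly independent Mukai vectors. Then $S$ and $T_A^nE$ generate $D(X)$ for all but at most three integers $n$.
\end{cor}

\begin{proof}
Choose vertices for the three objects. We have $\theta_A(T_A^nE)=\theta_A(E)-n\pi$. So $|\theta_A(T_A^nE)-\theta_A(S)|>\pi$ with at most three exceptions. For such $n$, Proposition \ref{closure} shows that $\thick(S,T_A^nE)$ contains $A$, and hence $E$. Now apply Theorem \ref{crit}.
\end{proof}

Finally we restate the criterion as an irreducibility property of groups of autoequivalences.

\begin{cor}\label{irred}
Let $X$ have Picard number $1$, and let $S_1,S_2,S_3$ be spherical objects with linearly independent Mukai vectors. Then $0$ and $D(X)$ are the only thick subcategories preserved by $T_{S_1}$, $T_{S_2}$ and $T_{S_3}$.
\end{cor}

\begin{proof}
Let $\mca C$ be such a subcategory and $0\neq E\in\mca C$. By Theorem \ref{crit}, $\Hom^*(S_i,E)\neq0$ for some $i$. Since $E$ and $T_{S_i}E$ lie in $\mca C$, so does $S_i$ by (\ref{twist}). Any two roots have nonzero pairing, so $\Hom^*(S_j,S_i)\neq0$ for all $j$. Hence every $S_j$ lies in $\mca C$, and $\mca C=D(X)$ by Theorem \ref{crit}.
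\end{proof}

\end{document}
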